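\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{subsection}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

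\title{Kuznetsov components of Gushel--Mukai threefolds\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic different from $2$. Let $V_5$ be a $k$-vector space of dimension $5$, let $G=\Gr(2,V_5)$, and let $CG\subset\PP(k\oplus\Lambda^2V_5)$ be the cone over $G$. A \emph{Gushel--Mukai threefold} is a smooth three-dimensional intersection
\[
X=CG\cap\PP(W)\cap Q,
\]
where $W\subset k\oplus\Lambda^2V_5$ has dimension $8$ and $Q\subset\PP(W)$ is a quadric. It is a Fano threefold of degree $10$. Write $\UU$ for the tautological subbundle on $G$ and for its pullback to $X$. The \emph{Kuznetsov component} of $X$ is the subcategory
\[
\Ku(X)=\langle\OO_X,\UU^\vee\rangle^\perp
\]
of the bounded derived category $D(X)$. An equivalence $\Ku(X)\to\Ku(X')$ is a \emph{Fourier--Mukai equivalence} if the composite $D(X)\to\Ku(X)\to\Ku(X')\to D(X')$, in which the first arrow is left adjoint to the inclusion, is given by a kernel in $D(X\times X')$.

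A Gushel--Mukai threefold also determines a Lagrangian subspace $A(X)\subset\Lambda^3V_6$, where $V_6$ has dimension $6$ (Definition~\ref{def:A}). The threefolds $X$ and $X'$ are \emph{period partners} if an automorphism of $V_6$ carries $A(X')$ to $A(X)$. They are \emph{dual} if an isomorphism $V_6\to V_6^\vee$ carries $A(X')$ to the annihilator $A(X)^\perp\subset\Lambda^3V_6^\vee$.

We prove two theorems. Neither has a genericity hypothesis.

\begin{thm}\label{thm:birational}
Let $X$ and $X'$ be Gushel--Mukai threefolds over an algebraically closed field of characteristic different from $2$. If there is a Fourier--Mukai equivalence $\Ku(X)\to\Ku(X')$, then $X$ and $X'$ are birational.
\end{thm}

\begin{thm}\label{thm:lagrangian}
Under the same hypotheses, $X$ and $X'$ are period partners or dual.
\end{thm}

The earlier work on these questions is in characteristic $0$. Debarre and Kuznetsov showed that period partners and duals are birational \cite{DK}. Kuznetsov and Perry, who introduced $\Ku(X)$ in this form in \cite{KP18}, showed that period partners and duals have equivalent Kuznetsov components. They also conjectured that Gushel--Mukai varieties of the same dimension with equivalent Kuznetsov components are birational \cite{KP23}. Jacovskis, Lin, Liu and Zhang proved this for \emph{general} complex threefolds, using moduli spaces of Bridgeland stable objects \cite{JLLZ}. Theorem~\ref{thm:birational} establishes the three-dimensional case of the conjecture, for Fourier--Mukai equivalences, in every odd characteristic and for all smooth threefolds. As far as we know, neither theorem was known in positive characteristic even for general threefolds. We do not treat characteristic $2$, and we do not address the converse of Theorem~\ref{thm:lagrangian} in positive characteristic.

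We deform the two threefolds, together with the kernel, to a general complex pair, apply \cite{JLLZ}, and specialize. Lifting kernels to characteristic $0$ is the method of Lieblich and Olsson for K3 surfaces \cite{LO}, and of Honigs, Lieblich and Tirabassi for Enriques and bielliptic surfaces \cite{HLT}. Over $\C$, Addington and Thomas deformed equivalences involving Kuznetsov components \cite{AT}. Lin and Zhang \cite{LZ} and Ouchi \cite{Ou} have recently used deformations of kernels to pass from generic to global categorical Torelli theorems for complex hypersurfaces.

Two further steps are needed here. First, the deformation argument requires every first order deformation of $\Ku(X)$ to come from one of $X$, and we have this only when $X\to G$ is an embedding. The remaining threefolds are reached by a dimension count on the space of equivalences. Second, the Matsusaka--Mumford theorem, which is the usual tool for specializing, does not apply, because the generic fibers need not be isomorphic and the special fibers are uniruled. We specialize the isomorphism of Lagrangians instead, and then construct the birational map directly over $k$.

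Section~\ref{sec:lagr} treats the Lagrangians, their specialization, and the birational maps. Section~\ref{sec:def} studies the space of equivalences over $\Z[1/2]$. The theorems are proved in Section~\ref{sec:proof}.

\section{Lagrangian subspaces}\label{sec:lagr}

Over $\C$, the constructions of Sections~\ref{sec:A} and~\ref{sec:bir} are those of Debarre and Kuznetsov \cite{DK}, and the loci of Section~\ref{sec:loci} were studied by O'Grady \cite{OG}. We give proofs that are valid whenever $2$ is invertible. In particular, they make no use of generic smoothness.

\subsection{The Lagrangian of a Gushel--Mukai threefold}\label{sec:A}

Trivialize $\Lambda^5V_5$, so that $\Lambda^3V_5=(\Lambda^2V_5)^\vee$, and put $V_6=V_5\oplus ke$. The wedge product is a symplectic form on $\Lambda^3V_6$. A \emph{decomposable vector} is always understood to be nonzero.

Let $X=CG\cap\PP(W)\cap Q$ be a Gushel--Mukai threefold. Let $q$ be a symmetric bilinear form on $W$ defining $Q$, and let $\mu\colon W\to\Lambda^2V_5$ be the projection. The vertex of $CG$ has embedding dimension $10$, so it does not lie on $X$, and there is a morphism $\gamma\colon X\to G$. We call $X$ \emph{ordinary} if $\mu$ is injective and \emph{special} otherwise.
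\begin{itemize}
\item If $X$ is ordinary, $\gamma$ embeds it as a complete intersection of type $(1,1,2)$ in $G$.
\item If $X$ is special, $q$ is nonzero on the line $\ker\mu$. Then $\gamma$ is a double cover of a complete intersection $M\subset G$ of type $(1,1,1)$, and $\gamma_*\OO_X=\OO_M\oplus\OO_M(-1)$.
\end{itemize}
Since $G$ is arithmetically Cohen--Macaulay, so is $X$. It is connected and spans $\PP(W)$, and $\omega_X=\OO_X(-1)$.

For $v=v_0+te\in V_6$, with $v_0\in V_5$, define a symmetric form on $W$ by
\[
q_v(w,w')=v_0\wedge\mu(w)\wedge\mu(w')+t\,q(w,w').
\]
These quadrics cut out $X$ in $\PP(W)$. For $[w]\in X$ let $U_w\subset V_5$ be the plane $\gamma([w])$. The linear form $q_v(w,-)$ vanishes for $v\in U_w$. By the Jacobian criterion, an intersection $CG\cap\PP(W)\cap Q$ avoiding the vertex is smooth of dimension $3$ at $[w]$ if and only if
\begin{equation}\label{eq:smooth}
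q_v(w,-)\neq0\quad\text{for all }v\in V_6\setminus U_w.
\end{equation}

\begin{notation}
The pairs $(W,q)$ form a vector bundle over $\Gr(8,11)_{\Z[1/2]}$. Let $B$ be the open subscheme of pairs that define Gushel--Mukai threefolds. It is irreducible and smooth over $\Z[1/2]$. The special threefolds form a closed subscheme $B^{\spe}$ of codimension $3$, which is also smooth over $\Z[1/2]$.
\end{notation}

\begin{lem}\label{lem:degree}
Every surface in $X$ has degree at least $10$.
\end{lem}
\begin{proof}
An ordinary complex Gushel--Mukai threefold has $b_2=1$ by the Lefschetz theorem. Since $B$ is connected, smooth and proper base change gives $b_2(X)=1$. A surface $D\subset X$ is therefore numerically equivalent to $mH$, where $H$ is the hyperplane class and $m>0$ is rational. As $D^2H=10m^2$ is an integer and $10$ is squarefree, $m$ is an integer.
\end{proof}

\begin{defn}\label{def:A}
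Consider the linear map
\[
\lambda\colon\Lambda^3V_5\oplus W\to W^\vee,\qquad\lambda(\xi,w)=\xi\wedge\mu(-)+q(w,-).
\]
We define $A(X)\subset\Lambda^3V_6$ to be the image of $\ker\lambda$ under $(\xi,w)\mapsto\xi+e\wedge\mu(w)$.
\end{defn}

Because $q$ is nondegenerate on $\ker\mu$, the map $\lambda$ is surjective and $\ker\lambda\to A(X)$ is injective. Thus $A(X)$ has dimension $10$, and these subspaces form a subbundle of $\Lambda^3V_6\otimes\OO_B$. The symmetry of $q$ says that $A(X)$ is Lagrangian.

\begin{lem}\label{lem:nodec}
The subspace $A(X)$ contains no decomposable vectors. Conversely, let $A\subset\Lambda^3V_6$ be a Lagrangian without decomposable vectors such that $\dim(A\cap\Lambda^3V_5)=2$. Then $A=A(X)$ for an ordinary Gushel--Mukai threefold $X$, and $W\subset\Lambda^2V_5$ can be taken to be the annihilator of $A\cap\Lambda^3V_5$.
\end{lem}
\begin{proof}
Suppose that $a=\xi+e\wedge\mu(w)$ is decomposable, with $\lambda(\xi,w)=0$.

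If $\mu(w)\neq0$, then $\mu(w)$ is decomposable and $a=v\wedge\mu(w)$ for some $v=v_0+e$. The equation $\lambda(\xi,w)=0$ becomes $q_v(w,-)=0$. Hence $[w]\in X$ and \eqref{eq:smooth} fails.

If $\mu(w)=0$, evaluating $\lambda(\xi,w)$ at $w$ gives $q(w,w)=0$, so $w=0$. Thus $\xi$ spans $\Lambda^3V_3$ for some $V_3\subset V_5$, and $W$ lies in the hyperplane of $k\oplus\Lambda^2V_5$ defined by $\xi$. This hyperplane also contains $k\oplus\Lambda^2V_3$, so $W\cap(k\oplus\Lambda^2V_3)$ has dimension at least $8+4-10=2$. It therefore contains a vector $w'\neq0$ with $q(w',w')=0$. Then $[w']\in X$ and $\xi=v_0\wedge\mu(w')$ for some $v_0\in V_3\setminus U_{w'}$. Again \eqref{eq:smooth} fails.

For the converse, $W$ is the set of $w\in\Lambda^2V_5$ such that $\xi+e\wedge w\in A$ for some $\xi\in\Lambda^3V_5$. Since $A$ is Lagrangian, $q(w,w')=-\xi\wedge w'$ is a well-defined symmetric form on $W$, and Definition~\ref{def:A} recovers $A$ from $(W,q)$. If \eqref{eq:smooth} failed for some $[w]$ and $v$, then $v\wedge w$ would be a decomposable vector in $A$.
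\end{proof}

\subsection{Degeneracy loci}\label{sec:loci}

Fix a Lagrangian $A\subset\Lambda^3V_6$ without decomposable vectors. In this subsection $V_5$ denotes a variable hyperplane of $V_6$. For $[v]\in\PP(V_6)$ put
\[
F_v=v\wedge\Lambda^2V_6\cong\Lambda^2(V_6/v),\qquad K_v=A\cap F_v.
\]
The $F_v$ form a Lagrangian subbundle $F$, with quotient $F^\vee\cong\Lambda^3(V_6/\OO(-1))$. The Koszul resolution gives
\begin{equation}\label{eq:chern}
c(F^\vee)=\frac{(1-2h)^6}{(1-h)^{15}(1-3h)}=1+6h+18h^2+34h^3+\cdots.
\end{equation}
In particular the determinant of $A\otimes\OO\to F^\vee$ is a sextic form $f_A$, defined up to a scalar. Let
\[
S_A=\{[v]\in\PP(V_6):\dim K_v\geq2\}.
\]

The symplectic form identifies $\Lambda^3V_6$ with $\Lambda^3V_6^\vee$. This identification preserves decomposable vectors and takes each Lagrangian to its annihilator. In particular it takes
\begin{equation}\label{eq:duality}
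A\mapsto A^\perp,\quad F_{V_1}\mapsto\Lambda^3V_1^\perp,\quad\Lambda^3V_5\mapsto F_{V_5^\perp},\quad\Lambda^2U_3\wedge V_6\mapsto\Lambda^2U_3^\perp\wedge V_6^\vee,
\end{equation}
where subscripts indicate dimensions. Everything proved for $A$ therefore applies to $A^\perp$.

\begin{lem}\label{lem:wedge}
Let $V$ have dimension $5$ and let $K\subset\Lambda^2V$ contain no decomposable vectors. Then $\dim K\leq3$. The wedge product $\Sym^2K\to\Lambda^4V$ is injective if $\dim K\leq2$ and surjective if $\dim K=3$.
\end{lem}
\begin{proof}
The bound holds because $\Gr(2,V)$ has codimension $3$ in $\PP(\Lambda^2V)$. Similarly $\dim(K\cap\Lambda^2V')\leq1$ for every hyperplane $V'\subset V$. Also $\beta\wedge\beta\neq0$ for every nonzero $\beta\in K$, which settles the case $\dim K=1$.

Let $\dim K=2$. A nonzero element of the kernel is a product $\beta\beta'$ of independent vectors with $\beta\wedge\beta'=0$. The bivector $\beta$ is nondegenerate in $\Lambda^2V'$ for some hyperplane $V'$. Write $\beta'=\beta''+x\wedge u$ with $\beta''\in\Lambda^2V'$, $u\in V'$ and $x\notin V'$. Then $\beta\wedge u=0$, so $u=0$ and $K\subset\Lambda^2V'$. This is impossible.

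Let $\dim K=3$, and suppose some $u\neq0$ satisfies $u\wedge\beta\wedge\beta'=0$ for all $\beta,\beta'\in K$. Then $K$ embeds in $\Lambda^2(V/u)$ as a maximal isotropic subspace. According to which of the two families it belongs to, either $K\subset\langle u,x\rangle\wedge V$ for some $x$ independent of $u$, or $K\subset\Lambda^2V'+u\wedge V$ for some hyperplane $V'\ni u$. Both spaces have dimension $7$. In the first, the decomposable vectors form a fourfold in $\PP^6$, which meets the plane $\PP(K)$. In the second, $\dim(K\cap\Lambda^2V')\geq2$. Both are contradictions.
\end{proof}

\begin{lem}\label{lem:surface}
The set $S_A$ has pure dimension $2$ and degree $40$, and it is the singular locus of the sextic $f_A=0$. At all but finitely many points $[v]\in S_A$ we have $\dim K_v=2$, and $S_A$ is smooth at those points.
\end{lem}
\begin{proof}
Fix $[v]$ and choose a Lagrangian complementary to both $A$ and $F_v$. Near $[v]$, the subspaces $A$ and $F_{v+u}$ are then graphs of symmetric forms on $F_v$. Take the difference of these forms and split off a nondegenerate block. This leaves a symmetric form $m(u)$ on $K_v$ whose corank is $\dim K_{v+u}$ and whose determinant is $f_A$ up to a unit. We have $m(0)=0$, and the derivative of $m$ at $0$ is, up to sign,
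\[
u\longmapsto\bigl((\beta,\beta')\mapsto v\wedge u\wedge\beta\wedge\beta'\bigr).
\]
This is the transpose of the map in Lemma~\ref{lem:wedge} for $K_v\subset\Lambda^2(V_6/v)$.

If $\dim K_v\leq2$, it follows that $m$ is a submersion. So the sextic is smooth where $\dim K_v=1$, and $S_A$ is smooth of dimension $2$ where $\dim K_v=2$. The sextic is singular wherever $\dim K_v\geq2$. If $\dim K_v=3$, then $m$ is unramified at $0$, so such points are isolated. The components of $S_A$ through them have dimension at least $2$, since the condition of corank at least $2$ has codimension $3$. Finally, the class of $S_A$ is $c_1c_2-2c_3$ evaluated on $F^\vee$ \cite{PR}, and this is $40h^3$ by \eqref{eq:chern}.
\end{proof}

The next lemma supplies the flag along which dual threefolds will be compared.

\begin{lem}\label{lem:flag}
There is a flag $V_1\subset V_5\subset V_6$ such that
\[
\dim(A\cap F_{V_1})\geq2,\qquad\dim(A\cap\Lambda^3V_5)\geq2,\qquad A\cap(V_1\wedge\Lambda^2V_5)=0.
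\]
\end{lem}
\begin{proof}
If $\dim K_v=2$, the hyperplanes $V_5\ni v$ with $A\cap(v\wedge\Lambda^2V_5)\neq0$ are the image of $\PP(K_v)$ under $\beta\mapsto\beta\wedge\beta$. By Lemma~\ref{lem:wedge} they form a smooth conic $\Sigma^\vee(v)\subset\PP(V_6^\vee)$. Let $T$ be the set of hyperplanes with $\dim(A\cap\Lambda^3V_5)=2$. It is the complement of a finite set in the surface $S_{A^\perp}$. By duality, for $V_5\in T$ the points $[v]\in\PP(V_5)$ with $A\cap(v\wedge\Lambda^2V_5)\neq0$ form a smooth conic $\Sigma(V_5)$.

Suppose that the required flag does not exist. Then $S_A\cap\PP(V_5)\subset\Sigma(V_5)$ for every $V_5\in T$, so every irreducible component of $S_A$ contains $\Sigma(V_5)$. Since $S_A$ has only finitely many singular points, it is irreducible. Comparing degrees, its hyperplane section by $\PP(V_5)$ is the cycle $20\,\Sigma(V_5)$.

Choose $[v]\in S_A$ with $\dim K_v=2$. Infinitely many members of $T$ contain $v$, and they all lie on $\Sigma^\vee(v)$. Pick three of them. As distinct points of a smooth conic, they have linearly independent equations. If two of the three conics $\Sigma(V_5)$ were distinct, the corresponding hyperplane sections would have no common component and would meet at the smooth point $[v]$ with multiplicity at least $400$. This exceeds $\deg S_A=40$. So the three linear forms have the same divisor on $S_A$. They are therefore proportional on $S_A$, and $S_A$ lies in a $\PP^3$.

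By Lemma~\ref{lem:surface}, $S_A$ is cut out set-theoretically by $f_A$ and its partial derivatives. One of these forms does not vanish on the $\PP^3$, so $\deg S_A\leq6$. This is a contradiction.
\end{proof}

\subsection{Lagrangians in families}

\begin{prop}\label{prop:separated}
Let $R$ be a discrete valuation ring over $\Z[1/2]$ with fraction field $L$. Let $A,A'\subset\Lambda^3R^6$ be Lagrangian direct summands whose geometric special fibers $A_0,A_0'$ contain no decomposable vectors. If $g\in\GL_6(L)$ carries $A_L$ to $A'_L$, then $g\in L^\times\GL_6(R)$.
\end{prop}
\begin{proof}
Let $\pi$ be a uniformizer. After changing bases over $R$ in the source and target, we may assume that $g$ is diagonal with entries $\pi^{a_1},\dots,\pi^{a_6}$, where $a_1\leq\dots\leq a_6$. Suppose that $a_1<a_6$.

Give the basis vector $e_i\wedge e_j\wedge e_l$ the weight $a_i+a_j+a_l$. In the geometric special fiber, let $E_-$ and $E_+$ be the subspaces of least and greatest weight, and let $\pr_-$ be the projection to $E_-$. The symplectic form pairs $E_+$ perfectly with $E_-$ and trivially with the other weight spaces. Put $n=\dim E_\pm$.

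For $a\in A$, the vector $\pi^{-a_1-a_2-a_3}g(a)$ is integral, so it lies in $A'$. Its reduction is $\pr_-$ of the reduction of $a$. Hence $\pr_-(A_0)\subset A_0'\cap E_-$. Since $A_0$ is Lagrangian, $A_0\cap E_+$ is the annihilator of $\pr_-(A_0)$ in $E_+$. It follows that
\[
\dim(A_0\cap E_+)+\dim(A_0'\cap E_-)\geq n.
\]

Each of $E_\pm$ has the form $\delta\wedge\Lambda^jE$, where $\delta$ is a possibly empty product of basis vectors and $E$ is spanned by the basis vectors of a single weight. Since $a_1<a_6$, we have $\dim E\leq5$. So either all nonzero vectors of $E_\pm$ are decomposable, or $n=6$ and the decomposable vectors have codimension $1$, or $n=10$ and they have codimension $3$. In each case a subspace of dimension at least $n/2$ contains a decomposable vector. Thus $A_0$ or $A_0'$ contains one, a contradiction.
\end{proof}

\begin{cor}\label{cor:closed}
There is a closed subset $\mathcal R\subset B\times B$ whose geometric points are exactly the pairs of threefolds that are period partners or dual.
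\end{cor}
\begin{proof}
The triples $(X,X',g)$ with $gA(X')=A(X)$ form a closed subscheme of $B\times B\times\PGL_6$. It is proper over $B\times B$ by Lemma~\ref{lem:nodec}, Proposition~\ref{prop:separated} and the valuative criterion. The same holds with $A(X)^\perp$ in place of $A(X)$. Let $\mathcal R$ be the union of the two images.
\end{proof}

\subsection{Birationality of period partners and duals}\label{sec:bir}

\begin{prop}\label{prop:partners}
Let $X$ be a Gushel--Mukai threefold and let $A=A(X)$. For every hyperplane $V_4\subset V_5$, the threefold $X$ is birational to the double cover $y^2=f_A|_{V_4}$ of $\PP(V_4)$. Consequently, period partners are birational.
\end{prop}
\begin{proof}
We first show that, for some $c\in k^\times$,
\begin{equation}\label{eq:det}
\det q_{v_0+te}=c\,t^2f_A(v_0+te).
\end{equation}
By homogeneity we may take $t=1$. For $v=v_0+e$, identify $\Lambda^3V_6/F_v$ with $\Lambda^3V_5$. The map from $A\cong\ker\lambda$ to this quotient is $(\xi,w)\mapsto\xi-v_0\wedge\mu(w)$. Now consider
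\[
\Lambda^3V_5\oplus W\to\Lambda^3V_5\oplus W^\vee,\qquad(\xi,w)\mapsto\bigl(\xi-v_0\wedge\mu(w),\ \lambda(\xi,w)\bigr).
\]
As $\lambda$ is a surjection independent of $v_0$, the determinant of this map is a nonzero constant times $f_A(v)$. The substitution $\xi'=\xi-v_0\wedge\mu(w)$ shows that it also equals $\det q_v$. This proves \eqref{eq:det}.

Let $\widetilde X\subset\PP_X(\UU)$ be the locus of pairs $([w],[v])$ with $v\in U_w\cap V_4$. It is the zero scheme of a section of a line bundle, and it maps isomorphically to $X$ away from the set where $U_w\subset V_4$. That set is cut out by two quadrics in the linear space $\PP(W\cap(k\oplus\Lambda^2V_4))$, so its irreducible components have degree at most $4$. By Lemma~\ref{lem:degree} it has dimension at most $1$. Hence $\widetilde X$ is an irreducible, generically reduced Cartier divisor. It is therefore integral, and it is birational to $X$.

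The fiber of $\widetilde X\to\PP(V_4)$ over $[v]$ is the quadric $q=0$ in $\PP(W_v)$, where
\[
W_v=\ker\bigl(W\to\Lambda^2(V_5/v)\bigr).
\]
Since $\dim W_v\geq2$, the morphism is surjective, hence generically finite. Let $L=k(\PP(V_4))$ and let $v\in V_4\otimes L$ represent the generic point. Then $\dim W_v=2$, and the generic fiber is an integral scheme of length $2$. So $q|_{W_v}$ is nondegenerate, and $k(X)$ is obtained from $L$ by adjoining a square root of $\det(q|_{W_v})$.

The form $q_v$ has kernel $W_v$. On $W_L/W_v=\Lambda^2((V_5\otimes L)/v)$ it induces a hyperbolic form, whose determinant is a square in $L^\times$. The coefficient of $t^2$ in $\det(q_v+tq)$ is thus $\det(q|_{W_v})$ times a nonzero square. By \eqref{eq:det}, $k(X)=L(\sqrt{f_A(v)})$.

If $X'$ is a period partner of $X$, identify $A(X')$ with $A$. The two threefolds then correspond to two hyperplanes of $V_6$, and we choose $V_4$ inside both.
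\end{proof}

\begin{prop}\label{prop:duals}
Dual Gushel--Mukai threefolds are birational.
\end{prop}
\begin{proof}
Let $A$ be a Lagrangian without decomposable vectors. By Proposition~\ref{prop:partners} it is enough to find one birational pair $X_1,X_2$ with Lagrangians $A$ and $A^\perp$.

Take a flag $V_1\subset V_5$ as in Lemma~\ref{lem:flag}, and put $\overline V=V_5/V_1$ and $N=V_1\wedge\Lambda^2V_5$. The subspace $N=F_{V_1}\cap\Lambda^3V_5$ has dimension $6$. Its symplectic orthogonal is $N'=F_{V_1}+\Lambda^3V_5$, and
\[
N'/N=F_{V_1}/N\oplus\Lambda^3V_5/N\cong\overline V\oplus\overline V{}^\vee.
\]
Since $A\cap N=0$, the space $A\cap N'$ has dimension $4$ and embeds in $N'/N$ as a Lagrangian. It contains the direct sum of $A\cap F_{V_1}$ and $A\cap\Lambda^3V_5$. So both of these have dimension exactly $2$, and their images are a plane $K\subset\overline V$ and its annihilator $K^\perp\subset\overline V{}^\vee$. By Lemma~\ref{lem:nodec} and \eqref{eq:duality}, the pairs $(A,V_5)$ and $(A^\perp,V_1^\perp)$ define ordinary Gushel--Mukai threefolds $X_1$ and $X_2$.

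Let $O\subset\Gr(2,\overline V)$ be the open set of $U_3$, with $V_1\subset U_3\subset V_5$, such that $(U_3/V_1)\cap K=0$. Consider the reduced closed subscheme
\[
D=\{U_3\in O: A\cap(\Lambda^2U_3\wedge V_6)\neq0\}.
\]
Passing to the dual data replaces $\overline V$ and $K$ by $\overline V{}^\vee$ and $K^\perp$. By \eqref{eq:duality}, the map $U_3\mapsto U_3^\perp$ identifies $O$ and $D$ with their analogues for $X_2$. It therefore suffices to show that $D$ is isomorphic to a dense open subset of $X_1$.

Let $(W,q)$ define $X_1$, so that $W^\perp=A\cap\Lambda^3V_5$. The linear forms in $W^\perp$ restrict to $K^\perp$ on $V_1\wedge V_5\cong\overline V$. For $U_3\in O$ it follows that $W^\perp\to(V_1\wedge U_3)^\vee$ is an isomorphism. Hence $W+\Lambda^2U_3=\Lambda^2V_5$, and $W\cap\Lambda^2U_3$ is spanned by a decomposable vector $w$ with $U_w+V_1=U_3$. The map $U_3\mapsto[w]$ is an isomorphism from $O$ onto the complement of a hyperplane section in $G\cap\PP(W)$, with inverse $[w]\mapsto U_w+V_1$. This complement meets $X_1$, because $X_1$ spans $\PP(W)$.

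Finally, $\Lambda^2U_3\wedge V_6$ consists of the vectors $\xi+e\wedge w'$ such that $w'\in\Lambda^2U_3$ and $\xi$ annihilates $\Lambda^2U_3$. If such a vector lies in $A$, then $w'$ is a multiple of $w$. If moreover $w'=0$, then $\xi$ annihilates $W+\Lambda^2U_3$ and vanishes. So $U_3\in D$ if and only if some linear form on $\Lambda^2V_5$ restricts to $-q(w,-)$ on $W$ and to $0$ on $\Lambda^2U_3$. This happens exactly when $q(w,w)=0$, that is, when $[w]\in X_1$.
\end{proof}

\section{Deformations of equivalences of Kuznetsov components}\label{sec:def}

\subsection{Some cohomology computations}

Bott's theorem is not available in positive characteristic, so we verify directly the vanishing that we need. A sheaf is \emph{acyclic} if all of its cohomology vanishes.

\begin{lem}\label{lem:G}
On $G$, the bundles $\UU$ and $\Omega_G(1)$ are acyclic, and so are
\[
\OO(-j),\quad\UU(-j),\quad\UU^\vee\otimes\UU(-j),\quad\Omega_G(-j),\quad T_G(-j)\qquad(1\leq j\leq4).
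\]
Moreover $\RG(\UU^\vee)=V_5^\vee$, $\RG(\UU^\vee\otimes\UU)=k$, $\RG(\Omega_G)=k[-1]$ and $H^1(T_G)=0$.
\end{lem}
\begin{proof}
Pull back to the flag variety $\PP_G(\UU)$. Let $L_1\subset\UU$ be the tautological line bundle and let $L_2=\UU/L_1$. Then $\OO(-1)=L_1L_2$, and $L_1^{-1}$ pushes forward to $\UU^\vee$. The flag variety is also a $\PP^3$-bundle over $\PP(V_5)$, and $L_2$ has degree $-1$ on its fibers. Thus $\RG(\UU^\vee)=V_5^\vee$, the bundle $L_1$ is acyclic, and $L_1^aL_2^b$ is acyclic whenever $1\leq b\leq3$.

Filtering $\UU$ by $L_1$ and $L_2$, we find that $\UU(-j)$ is acyclic for $0\leq j\leq2$, that $\OO(-j)$ and $L_1^{-1}\otimes\UU(-j)$ are acyclic for $j=1,2$, and that $\RG(L_1^{-1}\otimes\UU)=k$. Serre duality, with $\omega_G=\OO(-5)$ and $\UU^\vee=\UU(1)$, gives the remaining twists of $\OO$, $\UU$ and $\UU^\vee\otimes\UU$. The sequence
\begin{equation}\label{eq:omega}
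0\to\Omega_G\to V_5^\vee\otimes\UU\to\UU^\vee\otimes\UU\to0
\end{equation}
and its dual now give the assertions about $\Omega_G(-j)$ and $T_G(-j)$ for $0\leq j\leq4$. Lastly, $\Omega_G(1)$ is the pushforward of $L_1^{-1}\otimes(V_5/\UU)^\vee$, which restricts to the acyclic bundle $\Omega_{\PP^3}(1)$ on the fibers over $\PP(V_5)$.
\end{proof}

\begin{lem}\label{lem:X}
Let $X$ be the threefold given by $b\in B(k)$, and let $T_b$ be the tangent space of $B_k$ at $b$. Put $\epsilon=0$ if $X$ is ordinary and $\epsilon=1$ if $X$ is special.
\begin{enumerate}
\item The pair $(\OO_X,\UU^\vee)$ is exceptional, and $\RG(X,\UU^\vee)=V_5^\vee$.
\item We have $h^1(\gamma^*\Omega_G(1))=\epsilon$ and $h^0(\Lambda^2T_X)\leq\epsilon$.
\item The Kodaira--Spencer map $T_b\to H^1(X,T_X)$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
Resolve $\gamma_*\OO_X$ by the Koszul complex of $X$ in the ordinary case, and by the Koszul complexes of $\OO_M$ and $\OO_M(-1)$ in the special case. Apart from one copy of $\OO_G$, the terms are sums of $\OO(-j)$ with $1\leq j\leq4$. Lemma~\ref{lem:G} then gives (1) and $H^1(\gamma^*T_G)=0$.

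Only the terms $\OO(-1)$ contribute to the cohomology of $\gamma^*\Omega_G(1)$. There are $2+\epsilon$ of them in degree $-1$ and $\epsilon$ of them in degree $0$. Thus $h^0(\gamma^*\Omega_G(1))=2+\epsilon$ and $h^1(\gamma^*\Omega_G(1))=\epsilon$.

Note that $\Lambda^2T_X=\Omega_X(1)$ and that $H^1(\OO_X(j))=0$ for all $j$. If $X$ is ordinary, the sequence
\[
0\to\OO_X^2\oplus\OO_X(-1)\to\gamma^*\Omega_G(1)\to\Omega_X(1)\to0
\]
shows that $h^0(\Omega_X(1))=0$. In general, let $C$ be the complement of the vertex in $CG$, which is the total space of $\OO_G(1)$. There are exact sequences
\begin{gather*}
0\to\gamma^*\Omega_G(1)\to\Omega_C(1)|_X\to\OO_X\to0,\\
0\to\OO_X^3\oplus\OO_X(-1)\to\Omega_C(1)|_X\to\Omega_X(1)\to0.
\end{gather*}
For special $X$ they give $h^0(\Omega_X(1))\leq3+1-3=1$. This proves (2).

The first of these sequences also gives $H^1(T_C|_X)=0$, so $H^0(N_{X/C})\to H^1(T_X)$ is surjective. Since $X$ is projectively normal, $T_b$ surjects onto $H^0(N_{X/C})=H^0(\OO_X(1)^3\oplus\OO_X(2))$. This proves (3).
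\end{proof}

\subsection{First order deformations of the Kuznetsov component}

Let $\Delta\subset X\times X$ be the diagonal. Let $\Theta$ be the complex
\[
V_5^\vee\otimes(\UU\boxtimes\OO_X)\longrightarrow(\OO_X\boxtimes\OO_X)\oplus(\UU\boxtimes\UU^\vee)
\]
in degrees $-1$ and $0$, whose differential is the difference of the two tautological maps. Evaluation gives a triangle
\begin{equation}\label{eq:triangle}
\Theta\to\OO_\Delta\to\Pi.
\end{equation}
For $E\in D(X)$, the transform $\Phi_\Theta(E)$ lies in $\langle\OO_X,\UU^\vee\rangle$. By Lemma~\ref{lem:X}(1), the map $\Phi_\Theta(E)\to E$ induces isomorphisms on $\Ext^*(\OO_X,-)$ and $\Ext^*(\UU^\vee,-)$. Hence $\Pi$ is the kernel of the projection onto $\Ku(X)$, and $\Ext^*(\Theta,\Pi)=0$. Following Kuznetsov \cite{Kuz09,Kuz15}, put
\[
\HH^i(X)=\Ext^i(\OO_\Delta,\OO_\Delta),\qquad\HH^i(\Ku(X))=\Ext^i(\Pi,\Pi)=\Ext^i(\OO_\Delta,\Pi).
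\]
The triangle gives a restriction map $\HH^i(X)\to\HH^i(\Ku(X))$. By naturality it agrees with convolution with $\Pi$ on either side. Contraction with the universal Atiyah class gives a map $H^1(T_X)\to\HH^2(X)$. Let $\kappa_b$ be the composite
\[
T_b\to H^1(T_X)\to\HH^2(X)\to\HH^2(\Ku(X)).
\]

\begin{prop}\label{prop:kappa}
We have $\HH^i(\Ku(X))=0$ for $i<0$ and $\HH^0(\Ku(X))=k$. If $X$ is ordinary, $\kappa_b$ is surjective. If $X$ is special, its cokernel has dimension at most $2$.
\end{prop}
\begin{proof}
Duality for the diagonal gives $\Ext^i(\OO_\Delta,\Theta)=H^{i-3}(X,\Theta|_\Delta\otimes\OO_X(1))$. This vanishes for $i\leq1$, so the first assertion follows from \eqref{eq:triangle}.

Consider the local-to-global spectral sequence for $\HH^*(X)$, in which $\sExt^j(\OO_\Delta,\OO_\Delta)=\Lambda^jT_X$. Since $H^2(\OO_X)=0$, the kernel of $\HH^2(X)\to H^0(\Lambda^2T_X)$ embeds in $H^1(T_X)$. The universal Atiyah class induces the identification $T_X=\sExt^1(\OO_\Delta,\OO_\Delta)$, so contraction with it is inverse to this embedding. Thus the cokernel of $H^1(T_X)\to\HH^2(X)$ has dimension at most $h^0(\Lambda^2T_X)\leq\epsilon$.

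By \eqref{eq:triangle}, the cokernel of $\HH^2(X)\to\HH^2(\Ku(X))$ is
\[
J=\ker\bigl(\Ext^3(\OO_\Delta,\Theta)\to\HH^3(X)\bigr).
\]
The complex $\Theta$ contains $\OO_{X\times X}$ as a subcomplex. By \eqref{eq:omega}, the quotient restricts to $\gamma^*\Omega_G[1]$ on $\Delta$. This gives an exact sequence
\[
\Ext^3(\OO_\Delta,\OO_{X\times X})\to\Ext^3(\OO_\Delta,\Theta)\to H^1(\gamma^*\Omega_G(1)).
\]
The first group is $H^0(\sExt^3(\OO_\Delta,\OO_{X\times X}))$. A local Koszul resolution shows that the map $\sExt^3(\OO_\Delta,\OO_{X\times X})\to\sExt^3(\OO_\Delta,\OO_\Delta)$ is an isomorphism, so this group injects into $\HH^3(X)$. Therefore $J$ injects into $H^1(\gamma^*\Omega_G(1))$, and $\dim J\leq\epsilon$. Together with Lemma~\ref{lem:X}(3), this bounds the dimension of the cokernel of $\kappa_b$ by $2\epsilon$.
\end{proof}

Now let $X$ and $X'$ be given by $b,b'\in B(k)$, and let $P\in D(X\times X')$ be the kernel of a Fourier--Mukai equivalence $\Ku(X)\to\Ku(X')$. The following lemma is standard over $\C$; compare \cite{AT} and \cite[\S2]{LZ}.

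\begin{lem}\label{lem:obstruction}
Convolution with $P$ gives isomorphisms
\[
\HH^*(\Ku(X))\cong\Ext^*(P,P)\cong\HH^*(\Ku(X')).
\]
Under them, the obstruction to extending $P$ along the first order deformation $(\tau,\tau')\in T_b\oplus T_{b'}$ is $\pm\kappa_b(\tau)\pm\kappa_{b'}(\tau')$.
\end{lem}
\begin{proof}
Write $\circ$ for convolution and $\Pi'$ for the projection kernel of $X'$. A morphism of kernels is an isomorphism if it induces an isomorphism of functors. So \eqref{eq:triangle} gives $P\circ\Pi\cong P\cong\Pi'\circ P$.

Let $P^R$ be the kernel of the right adjoint of $\Phi_P$, and put $P'=P^R\circ\Pi'$. Since $\Phi_P$ kills $\OO_X$ and $\UU^\vee$, its right adjoint takes values in $\Ku(X)$, and on $\Ku(X')$ it is the inverse equivalence. The unit and counit therefore give $P'\circ P\cong\Pi$ and $P\circ P'\cong\Pi'$. This proves the first statement.

The obstruction is the product of the Atiyah class of $P$ with the Kodaira--Spencer class \cite{HT}. The components of this Atiyah class along $X$ and $X'$ are, up to sign, the convolutions of $P$ with the two universal Atiyah classes. This proves the second statement.
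\end{proof}

\subsection{The space of equivalences}

By a theorem of Lieblich \cite{Lie}, the perfect complexes on the fibers $X\times X'$ of the universal family over $B\times B$ that have no negative self-extensions form an algebraic stack, locally of finite presentation over $B\times B$. The simple complexes form a $\mathbf G_m$-gerbe over an algebraic space.

\begin{lem}\label{lem:open}
The kernels of Fourier--Mukai equivalences $\Ku(X)\to\Ku(X')$ form an open substack. It is a $\mathbf G_m$-gerbe over an algebraic space $Z$ that is locally of finite type over $B\times B$.
\end{lem}
\begin{proof}
These kernels are simple and have no negative self-extensions, by Proposition~\ref{prop:kappa} and Lemma~\ref{lem:obstruction}. The objects $E=\bigoplus_{i=0}^3\OO_X(i)$ and $E'=\bigoplus_{i=0}^3\OO_{X'}(i)$ generate $D(X)$ and $D(X')$. So $P$ is such a kernel if and only if the following hold:
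\begin{enumerate}
\item $\Phi_P(\OO_X\oplus\UU^\vee)=0$;
\item $\Ext^*(\OO_{X'}\oplus\UU^\vee,\Phi_P(E))=0$;
\item for the adjunction between $\Phi_P$ and its right adjoint, the unit is an isomorphism on $\Phi_\Pi(E)$ and the counit is an isomorphism on $\Phi_{\Pi'}(E')$.
\end{enumerate}
In a family, each condition is the fiberwise vanishing of a perfect complex on a scheme proper over the base, and these complexes commute with base change. The conditions are therefore open.
\end{proof}

Let $\pr_1,\pr_2\colon Z\to B$ be the projections. Let $Z^\circ\subset Z$ be the open subspace where both threefolds are ordinary.

\begin{prop}\label{prop:dense}
The morphism $\pr_1$ is smooth wherever $X'$ is ordinary, and $\pr_2$ is smooth wherever $X$ is ordinary. The subspace $Z^\circ$ is dense in $Z$.
\end{prop}
\begin{proof}
Since $Z$ is locally of finite type over $\Z[1/2]$, every nonempty locally closed subset contains a point $z=(b,b',P)$ with values in $k=\overline{\mathbf F}_p$ for some odd prime $p$. It suffices to work at such points. Let $n$ be the relative dimension of $B$, and put $d_i=\dim\Ext^i(P,P)$.

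Relative to $B\times B$, the deformations of $P$ have tangent space $\Ext^1(P,P)$ and obstructions in $\Ext^2(P,P)$ \cite[Theorem 3.1.1]{Lie}. The completed strict local ring of $Z$ at $z$ thus has a presentation
\begin{equation}\label{eq:ring}
\mathbf W(k)[[x_1,\dots,x_n,\,x'_1,\dots,x'_n,\,y_1,\dots,y_{d_1}]]/(f_1,\dots,f_{d_2}).
\end{equation}
Here $\mathbf W(k)$ is the ring of Witt vectors, and $x$ and $x'$ are coordinates on $B$ at $b$ and $b'$. By Lemma~\ref{lem:obstruction}, the tangent space of $Z_k$ fits into an exact sequence
\begin{equation}\label{eq:tangent}
0\to\Ext^1(P,P)\to T_zZ_k\to T_b\oplus T_{b'}\xrightarrow{\ \pm\kappa_b\pm\kappa_{b'}\ }\Ext^2(P,P).
\end{equation}

Suppose that $X'$ is ordinary. Then $\kappa_{b'}$ is surjective by Proposition~\ref{prop:kappa}, so the fiber of $\pr_1$ through $z$ has a tangent space of dimension $n+d_1-d_2$. This means that the linear parts of the $f_i$ in the variables $x',y$ are linearly independent over $k$. Hence $\pr_1$ is smooth at $z$. The same argument applies to $\pr_2$.

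Smooth morphisms are open, and the ordinary locus is dense in $B$. So every point of $Z$ at which at least one threefold is ordinary lies in the closure of $Z^\circ$.

Suppose that $z$ is not in this closure. Then near $z$ the space $Z_k$ has the same underlying set as
\[
Z^{\spe}=Z_k\times_{B\times B}(B^{\spe}\times B^{\spe}).
\]
By \eqref{eq:ring},
\[
\dim_zZ_k\geq2n+d_1-d_2.
\]
On the other hand, the tangent space of $B^{\spe}_k$ has codimension $3$ in $T_b$. By Proposition~\ref{prop:kappa}, the restriction of $\kappa_b$ to it has rank at least $d_2-5$. So \eqref{eq:tangent} gives
\[
\dim T_zZ^{\spe}\leq d_1+2(n-3)-(d_2-5)=2n+d_1-d_2-1.
\]
This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:birational} and \ref{thm:lagrangian}}\label{sec:proof}

The result that we use from characteristic $0$ is the following.

\begin{thm}[Jacovskis--Lin--Liu--Zhang \cite{JLLZ}]\label{thm:generic}
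If $X$ and $X'$ are general ordinary Gushel--Mukai threefolds over $\C$ and $\Ku(X)$ is equivalent to $\Ku(X')$, then $X$ and $X'$ are period partners or dual.
\end{thm}

In \cite{JLLZ} our $\Ku(X)$ is denoted $\mathcal A_X$, and the conclusion is reached in the form that $X'$ is a conic transform of $X$ or of a line transform of $X$. Conic transforms are period partners and line transforms are duals; see \cite[\S4]{DK} and \cite{DK24}. Fix a dense open subset $B'\subset B_\C$ to whose members the theorem applies.

\begin{proof}[Proof of Theorem~\ref{thm:lagrangian}]
Let $Z'\subset Z$ be the preimage of the closed set $\mathcal R$ of Corollary~\ref{cor:closed}. We must show that $Z'=Z$.

By Proposition~\ref{prop:dense}, both projections $Z^\circ\to B$ are smooth. The preimage of $B'\times B'$ is therefore open and dense in $Z^\circ_\C$. Its complex points lie in $Z'$ by Theorem~\ref{thm:generic}. Hence $Z'$ contains the generic fiber of $Z^\circ\to\operatorname{Spec}\Z[1/2]$. This morphism is smooth, so its generic fiber is dense, and $Z'$ contains $Z^\circ$. Finally, $Z^\circ$ is dense in $Z$ by Proposition~\ref{prop:dense}. Thus $Z'=Z$.
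\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:birational}]
By Theorem~\ref{thm:lagrangian}, $X$ and $X'$ are period partners or dual. They are birational by Proposition~\ref{prop:partners} in the first case and by Proposition~\ref{prop:duals} in the second.
\end{proof}

\end{document}
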